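\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{H}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\Exp}{\mathsf{Exp}}
\newcommand{\pow}{\mathcal{P}_{\omega}}
\newcommand{\E}{\varepsilon}
\newcommand{\emp}{\underline{\emptyset}}
\newcommand{\lp}[1]{l\langle #1\rangle}
\newcommand{\rp}[1]{r\langle #1\rangle}
\newcommand{\name}[1]{\ulcorner #1\urcorner}
\newcommand{\ax}[1]{\textup{(}\textit{#1}\textup{)}}

\title{Non-deterministic Kleene coalgebras by elimination of parameters}
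\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Kleene theorem and of the soundness and
completeness theorem of Silva, Bonsangue and Rutten, for all
non-deterministic functors. The states of a finite system are added to the
calculus as parameters, and a minimality argument shows that they are
redundant. Applied to an arbitrary finite system, this yields an expression
for each state. Applied to a bisimulation, it yields completeness.
\end{abstract}

\maketitle

\section{Introduction}

In~\cite{SBR}, Silva, Bonsangue and Rutten attached to each
non-deterministic functor $\G$ a set $\Exp_\G$ of expressions and a relation
$\equiv$ of provable equality. Suitable choices of $\G$ give calculi for
deterministic automata, Mealy machines and labelled transition systems.
Writing $\sim$ for bisimilarity, their main result consists of three
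statements (Theorems 3.12, 3.14, 4.3 and 4.9 there):
\begin{enumerate}
\item every state of a locally finite $\G$-coalgebra is bisimilar to an
expression;
\item every expression is bisimilar to a state of a finite $\G$-coalgebra;
\item $\E_1\equiv\E_2$ if and only if $\E_1\sim\E_2$, for all
$\E_1,\E_2\in\Exp_\G$.
\end{enumerate}

Since the work of Salomaa~\cite{Salomaa} and Milner~\cite{Milner}, the core of
such results has been a theorem on systems of $n$ guarded equations. One
constructs a candidate solution, verifies that it solves the system, and shows
that every other solution is provably equal to it. The coalgebraic proofs then
conclude by way of a final coalgebra or a bisimulation quotient~\cite{SRS}.

The aim of this paper is to prove (1)--(3), for the same functors, expressions
and axioms, with a smaller fact in place of that theorem. We allow the states
of a coalgebra to occur in expressions as \emph{parameters}, and we take their
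transitions as axioms. Say that a set of states \emph{generates} if every
state is provably equal to an expression over that set. One use of the unique
fixed point rule removes any element from a generating set. So, in a finite
coalgebra, the empty set generates (Lemma~\ref{lem:elim}).

Together with soundness, this is (1). It also gives completeness. A pair of
bisimilar expressions is a state of a finite bisimulation, and so is provably
equal to some parameter-free $\eta$. Replacing every pair in that derivation
by its first component, and then by its second, proves
$\E_1\equiv\eta\equiv\E_2$.

No solution of a system has to be verified, no final coalgebra is used, and
only closed expressions are ever substituted. The proof uses no result
of~\cite{SBR}. Its only external ingredients are the basic properties of
bisimulations stated in Section~\ref{sec:prelim}.

\medskip\noindent\textbf{Organization of the paper.}
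Section~\ref{sec:prelim} fixes the functors and coalgebras.
Section~\ref{sec:lang} introduces expressions with parameters.
Section~\ref{sec:ax} gives the axioms and proves them sound.
Section~\ref{sec:main} proves Kleene's theorem and completeness, and
Section~\ref{sec:disc} compares the proof with earlier ones.

\section{Preliminaries}\label{sec:prelim}

A \emph{semilattice} is a set with an associative, commutative and idempotent
operation that has a neutral element. We write $\pow X$ for the set of finite
subsets of $X$, and $X\boxplus Y$ for the disjoint union of $X$, $Y$ and
$\{\bot,\top\}$, with injections $\kappa_1,\kappa_2$ from $X$ and $Y$.

\medskip\noindent\textbf{Non-deterministic functors.}
These are the functors on sets given by
\[
\G ::= \Id \mid \B \mid \G\times\G \mid \G^A \mid \G\boxplus\G \mid \pow\G ,
\]
with $(\B,\vee,\bot_\B)$ a finite semilattice and $A$ a finite set. On
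functions, $\times$ and $(-)^A$ act componentwise, $\boxplus$ acts on each
summand and fixes $\bot$ and $\top$, and $\pow$ takes direct images. If
$X\subseteq Y$ then $\G(X)\subseteq\G(Y)$. We regard $\G$ as a term of this
grammar. Its subterms, $\G$ included, are its \emph{ingredients}.

\medskip\noindent\textbf{Coalgebras and bisimulations.}
A \emph{$\G$-coalgebra} is a set $S$ with a map $g\colon S\to\G(S)$. A
\emph{homomorphism} $h\colon(S,g)\to(T,f)$ is a map with
$f\circ h=\G(h)\circ g$. A subset $V\subseteq S$ is a \emph{subcoalgebra} if
$g(V)\subseteq\G(V)$, and $S$ is \emph{locally finite} if each state lies in a
finite subcoalgebra. A \emph{bisimulation} is a relation
$R\subseteq S\times T$ that carries a coalgebra structure for which both
projections are homomorphisms. We write $s\sim t$ if some bisimulation
contains $(s,t)$.

The following facts hold for every functor that preserves weak
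pullbacks~\cite[Sections 4 and 5]{Rutten}.
\begin{itemize}
\item[(B1)] If $h$ and $k$ are homomorphisms into the same coalgebra and
$h(s)=k(t)$, then $s\sim t$. In particular, $s\sim h(s)$.
\item[(B2)] Converses, composites and unions of bisimulations are
bisimulations. In particular, $\sim$ is symmetric and transitive.
\end{itemize}
They apply here because $\Id$, constant functors and $\pow$ preserve weak
pullbacks, and this property passes to products, coproducts and composites.

\section{A language of expressions with parameters}\label{sec:lang}

Fix a non-deterministic functor $\G$. We assume $\G\neq\Id$; the trivial case
$\G=\Id$ is settled in Remark~\ref{rem:id}. The ingredients of $\G$ serve as
\emph{types}. The \emph{operators} are a constant $\emp$ and a binary
operation $\oplus$ at every type, together with the following
\emph{constructors}, whenever the result is a type:
\[
\begin{array}{lll}
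b\colon\B\quad(b\in\B), &
\lp{-}\colon\F_1\to\F_1\times\F_2, & \rp{-}\colon\F_2\to\F_1\times\F_2,\\[.5ex]
a(-)\colon\F_1\to\F_1^A\quad(a\in A),\quad &
l[-]\colon\F_1\to\F_1\boxplus\F_2,\quad & r[-]\colon\F_2\to\F_1\boxplus\F_2,\\[.5ex]
\{-\}\colon\F_1\to\pow\F_1 .
\end{array}
\]

\begin{definition}[Expressions]
Expressions with \emph{parameters} in a set $S$ are formed as follows.
\begin{itemize}
\item Variables $x$ and parameters $s\in S$ have type $\G$.
\item An operator applied to expressions of its argument types has its result
type.
\item If $\gamma$ has type $\G$ and is guarded, then $\mu x.\gamma$ has type
$\G$.
\item The expressions of type $\Id$ are those of type $\G$.
\end{itemize}
An expression is \emph{guarded} if every variable or parameter at a leaf of
its syntax tree lies inside the argument of a constructor. It is
\emph{closed} if it has no free variables; parameters are allowed. We write
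$\Exp_\F(S)$ for the set of closed expressions of type $\F$.
\end{definition}

The language of~\cite{SBR} is $\Exp_\G=\Exp_\G(\emptyset)$. Parameters obey the
same formation rules as variables, so replacing a parameter by a fresh
variable preserves types and guardedness. If $\sigma$ maps parameters to
closed expressions of type $\G$, then $\E\sigma$ is the result of substituting
$\sigma(s)$ for each parameter $s$ in $\E$. This also preserves types and
guardedness.

The \emph{unfolding} of $\mu x.\gamma$ is $\gamma[\mu x.\gamma/x]$. The
\emph{rank} of an expression of type $\F$ is the pair consisting of the size
of $\F$ and the number of symbols $\oplus$ and $\mu$ outside all constructors.
Ranks are ordered lexicographically. Passing to an argument of the outermost
operator lowers the rank. So does unfolding, because $\gamma$ is guarded.

\subsection{Expressions form a coalgebra}

Let $M$ be a set with an element $\emp$ and a binary operation $\oplus$. We
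interpret the operators in the sets $\F(M)$ by induction on $\F$, starting
from $\Id(M)=M$.
\begin{itemize}
\item For $\B$, $\emp$ is $\bot_\B$, $\oplus$ is $\vee$, and $b$ denotes itself.
\item For $\F_1\times\F_2$ and $\F_1^A$, $\emp$ and $\oplus$ are componentwise.
Further, $\lp u=(u,\emp)$ and $\rp v=(\emp,v)$, and $a(u)$ sends $a$ to $u$
and all other letters to $\emp$.
\item For $\F_1\boxplus\F_2$, $\emp=\bot$ is neutral and $\top$ is absorbing
for $\oplus$. The sum $\kappa_i(u)\oplus\kappa_j(v)$ is $\kappa_i(u\oplus v)$
if $i=j$, and $\top$ otherwise. Further, $l[u]=\kappa_1(u)$ and
$r[v]=\kappa_2(v)$.
\item For $\pow\F_1$, the operators $\emp$, $\oplus$ and $\{-\}$ are empty set,
union and singleton.
\end{itemize}

\begin{lemma}\label{lem:ops}
\textup{(i)} If $h\colon M\to N$ preserves $\emp$ and $\oplus$, then the maps
$\F(h)$ commute with all operators.
\textup{(ii)} If $(M,\oplus,\emp)$ is a semilattice, then so is every $\F(M)$.
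\end{lemma}

\begin{proof}
By induction on $\F$. The cases $\Id$ and $\B$ are immediate, and products and
exponents are checked componentwise. For $\boxplus$, the map $\F(h)$ respects
each defining clause, and in (ii) $\oplus$ is the join of the poset formed by
two semilattices side by side with a new bottom and a new top. For $\pow$,
direct images preserve the empty set, unions and singletons, and finite sets
form a semilattice under union.
\end{proof}

\begin{definition}[Derivatives]
Let $(S,g)$ be a coalgebra and take $M=\Exp_\G(S)$. The maps
$\delta_\F\colon\Exp_\F(S)\to\F(M)$ are defined by recursion on rank. We put
$\delta_{\Id}(\E)=\E$. At all other types, for each operator $o$ of arity
$k\in\{0,1,2\}$, we put
\[
\delta(o(\E_1,\dots,\E_k))=o(\delta(\E_1),\dots,\delta(\E_k)),\qquad
\delta_\G(\mu x.\gamma)=\delta_\G(\gamma[\mu x.\gamma/x]),\qquad
\delta_\G(s)=g(s),
\]
where the omitted subscripts are the result and argument types of $o$.
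\end{definition}

Thus $(\Exp_\G(S),\delta_\G)$ is a coalgebra. It has $(S,g)$ and $\Exp_\G$ as
subcoalgebras, and the latter is the coalgebra of expressions of~\cite{SBR}.

\subsection{Transitions are expressions}

When $M$ is a semilattice, each \emph{head form} in the following table
evaluates in $\F(M)$ to the corresponding element on its right. An empty sum
is $\emp$.
\begin{equation}\label{eq:table}
\begin{array}{l|l|l}
\F & \text{head form} & \text{value}\\ \hline
\B & b & b\\
\F_1\times\F_2 & \lp u\oplus\rp v & (u,v)\\
\F_1^A & \bigoplus_{a\in A}a(u_a) & a\mapsto u_a\\
\F_1\boxplus\F_2 & \emp,\quad l[u],\quad r[v],\quad l[\emp]\oplus r[\emp]
  & \bot,\quad\kappa_1(u),\quad\kappa_2(v),\quad\top\\
\pow\F_1 & \{u_1\}\oplus\dots\oplus\{u_n\}\quad(n\geq 0) & \{u_1,\dots,u_n\}
\end{array}
\end{equation}

Reading the table from right to left turns any $c\in\F(Y)$, for any set $Y$,
into an expression $\name c\in\Exp_\F(Y)$. If $\F=\Id$, then $\name c$ is the
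parameter $c$. Otherwise $\name c$ is the head form listed for $c$, with each
component $u$ replaced by $\name u$ and with sums ordered and bracketed in
some fixed way. Since $\G\neq\Id$, the expression $\name c$ is guarded for
every $c\in\G(Y)$.

\section{The axiomatization and its soundness}\label{sec:ax}

\begin{definition}[Provable equality]
Let $(S,g)$ be a coalgebra. Then $\equiv_S$ is the least family of equivalence
relations on the sets $\Exp_\F(S)$ that satisfies the following. An equation
of type $\Id$ is understood as one of type $\G$.
\begin{enumerate}
\item At every type, $\oplus$ is associative, commutative and idempotent, with
neutral element $\emp$.
\item The constructors satisfy
\[
\begin{array}{ll}
\emp\equiv_S\bot_\B,\qquad b_1\oplus b_2\equiv_S b_1\vee b_2,\qquad &
l[\E_1]\oplus r[\E_2]\equiv_S l[\emp]\oplus r[\emp],\\[.5ex]
o(\emp)\equiv_S\emp & \text{for } o=\lp-,\ \rp-,\ a(-),\\[.5ex]
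o(\E_1\oplus\E_2)\equiv_S o(\E_1)\oplus o(\E_2) &
\text{for } o=\lp-,\ \rp-,\ a(-),\ l[-],\ r[-].
\end{array}
\]
\item Fixed points, contexts and parameters satisfy
\[
\begin{array}{ll}
\mu x.\gamma\equiv_S\gamma[\mu x.\gamma/x] & \ax{FP}\\[.5ex]
\gamma[\E/x]\equiv_S\E\ \Rightarrow\ \mu x.\gamma\equiv_S\E & \ax{Unique}\\[.5ex]
\eta_1\equiv_S\eta_2\ \Rightarrow\ \E[\eta_1/x]\equiv_S\E[\eta_2/x]\qquad
  & \ax{Cong}\\[.5ex]
s\equiv_S\name{g(s)}\quad\text{for } s\in S & \ax{State}
\end{array}
\]
\end{enumerate}
Congruence applies to subexpressions of every type: in \ax{Cong}, the
placeholder $x$ is given the type of $\eta_1$ and $\eta_2$. We write $\equiv$
for $\equiv_\emptyset$.
\end{definition}

The relation $\equiv$ is that of~\cite{SBR}. That paper also lists the
capture-free renaming $\mu x.\gamma\equiv\mu y.\gamma[y/x]$. This axiom is
derivable: its right-hand side $\eta$ unfolds to $\gamma[\eta/x]$, so \ax{FP}
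and \ax{Unique} apply.

\begin{remark}\label{rem:id}
For $\G=\Id$ there are no constructors. A closed parameter-free expression is
then built from $\emp$, $\oplus$ and vacuous binders, so it is provably equal
to $\emp$. Also, any two states of $\Id$-coalgebras are bisimilar, because the
full relation is a bisimulation. Statements (1)--(3) of the introduction
therefore hold in this case.
\end{remark}

Let $E_S$ be the semilattice $\Exp_\G(S)/{\equiv_S}$, with quotient map
$q\colon\E\mapsto[\E]$. We define derivatives modulo provable equality by
\[
d_\F=\F(q)\circ\delta_\F\colon\ \Exp_\F(S)\to\F(E_S).
\]
Then $d_{\Id}=q$, the maps $d_\F$ commute with all operators by
Lemma~\ref{lem:ops}(i), and $d_\G$ is invariant under unfolding. By induction
on $\F$, table~\eqref{eq:table} gives
\begin{equation}\label{eq:name}
d_\F(\name c\,\sigma)=\F(q\circ\sigma)(c)
\qquad\text{for all } c\in\F(Y)\text{ and }\sigma\colon Y\to\Exp_\G(S).
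\end{equation}
We will show that $\equiv_S$ is the kernel of $d$. One lemma handles both
\ax{Cong} and \ax{Unique}.

\begin{lemma}\label{lem:subst}
Let $\eta_1\equiv_S\eta_2$ have type $\K\neq\Id$. Let $\E$ have type $\F$ and
no free variable other than $x$, of type $\K$. Suppose that either
\begin{itemize}
\item[(a)] $d_\K(\eta_1)=d_\K(\eta_2)$, or
\item[(b)] $\K=\G$, and $\E$ is guarded if $\F=\G$.
\end{itemize}
Then $d_\F(\E[\eta_1/x])=d_\F(\E[\eta_2/x])$.
\end{lemma}

\begin{proof}
Choose the name $x$ so that it is not bound in $\E$, and use induction on the
rank of $\E$. For $\F=\Id$ the claim is \ax{Cong}, so let $\F\neq\Id$.

If $\E$ is a parameter, there is nothing to prove. If $\E=x$, then $\F=\K$ and
$\E$ is unguarded, so (b) fails and (a) is the claim. If $\E$ starts with an
operator, apply the induction hypothesis to its arguments. They inherit (b),
since summands of a guarded sum are guarded and the argument type of a
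constructor is never $\G$. Finally, let $\E=\mu y.\gamma$. The unfolding of
$\E[\eta_i/x]$ is $\E'[\eta_i/x]$, where the context $\E'$ is $\gamma$ with a
copy of $\E$ at each free occurrence of $y$. As $\E'$ is guarded and of lower
rank, the induction hypothesis applies.
\end{proof}

\begin{lemma}\label{lem:kernel}
For $\E_1,\E_2\in\Exp_\F(S)$, we have $\E_1\equiv_S\E_2$ if and only if
$d_\F(\E_1)=d_\F(\E_2)$.
\end{lemma}

\begin{proof}
For $\F=\Id$ this is the definition of $q$, so we consider the other types.

($\Rightarrow$) By induction on derivations. Reflexivity, symmetry and
transitivity are clear. As $d$ commutes with the operators, for the axioms in
groups (1) and (2) it is enough that they hold in the sets $\F(E_S)$. Group
(1) holds by Lemma~\ref{lem:ops}(ii). In group (2), the laws for $\B$ and
$\boxplus$ are defining clauses. The remaining laws hold because $\emp$ and
$\oplus$ are componentwise and $\emp\oplus\emp=\emp$.

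The case \ax{FP} is invariance under unfolding. The case \ax{State} is
\eqref{eq:name} with $\sigma$ the inclusion of $S$. The case \ax{Cong} follows
from the induction hypothesis and Lemma~\ref{lem:subst}(a). Suppose, lastly,
that $\mu x.\gamma\equiv_S\E$ was derived by \ax{Unique} from
$\gamma[\E/x]\equiv_S\E$. Then
\[
d_\G(\mu x.\gamma)=d_\G(\gamma[\mu x.\gamma/x])=d_\G(\gamma[\E/x])=d_\G(\E).
\]
The middle step is Lemma~\ref{lem:subst}(b), which needs only that
$\mu x.\gamma\equiv_S\E$ is derivable. The last step is the induction
hypothesis.

($\Leftarrow$) By induction on $\F$. First we bring each $\E_i$ into head form.
By induction on rank, \ax{FP}, \ax{State} and group (1) turn $\E_i$ into a
finite sum of expressions that start with a constructor. Group (2) then merges
summands, supplies a missing $\bot_\B$, $\lp\emp$, $\rp\emp$ or $a(\emp)$, and
collapses a sum containing both $l[-]$ and $r[-]$. For $\pow$ no such step is
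needed. By ($\Rightarrow$), none of this changes $d_\F(\E_i)$.

So let $\E_1$ and $\E_2$ be head forms with $d_\F(\E_1)=d_\F(\E_2)$, and
compare their values in table~\eqref{eq:table}. In the first four rows, the
two forms have the same shape and corresponding arguments have the same image
under $d$. In the last row, each argument of either form has the same image as
some argument of the other. The induction hypothesis, \ax{Cong} and group (1)
now give $\E_1\equiv_S\E_2$.
\end{proof}

Hence $\partial[\E]=d_\G(\E)$ defines a coalgebra
$\partial\colon E_S\to\G(E_S)$ for which $q$ is a homomorphism. By (B1) we
obtain soundness, with or without parameters.

\begin{theorem}[Soundness]\label{thm:sound}
For $\E_1,\E_2\in\Exp_\G(S)$, if $\E_1\equiv_S\E_2$ then $\E_1\sim\E_2$.\qed
\end{theorem}

\section{Kleene's theorem and completeness}\label{sec:main}

\subsection{Parameters are redundant}

The next lemma is the heart of the proof.

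\begin{lemma}[Elimination]\label{lem:elim}
Let $(S,g)$ be a finite coalgebra. For each $s\in S$ there is a parameter-free
$\eta\in\Exp_\G$ with $s\equiv_S\eta$.
\end{lemma}

\begin{proof}
Say that $Y\subseteq S$ \emph{generates} if each $s\in S$ is
$\equiv_S$-equivalent to a member of $\Exp_\G(Y)$. The finite set $S$
generates, so there is a minimal generating set $Y$. We show that $Y$ is
empty.

Suppose that $y\in Y$. In the guarded expression $\name{g(y)}$, replace each
parameter by an equivalent member of $\Exp_\G(Y)$. The result can be written
as $\gamma[y/x]$, where $x$ is fresh and $\gamma$ is guarded, with parameters
in $Y\setminus\{y\}$. By \ax{State} and \ax{Cong} we have
$y\equiv_S\gamma[y/x]$, so \ax{Unique} gives
\[
y\equiv_S\mu x.\gamma\in\Exp_\G(Y\setminus\{y\}).
\]
By \ax{Cong}, we may replace $y$ by $\mu x.\gamma$ in any member of
$\Exp_\G(Y)$. Thus $Y\setminus\{y\}$ generates, contrary to minimality.
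\end{proof}

\begin{theorem}[Kleene's theorem, first half]\label{thm:k1}
Every state $s$ of a locally finite $\G$-coalgebra is bisimilar to some
$\eta\in\Exp_\G$.
\end{theorem}

\begin{proof}
Let $S$ be a finite subcoalgebra containing $s$. Lemma~\ref{lem:elim} gives
$s\equiv_S\eta$, so $s\sim\eta$ in $\Exp_\G(S)$ by Theorem~\ref{thm:sound}. By
(B1) and (B2), bisimilarity is unaffected by passing to or from a
subcoalgebra.
\end{proof}

\subsection{Expressions have finitely many states}

From now on $(E,\partial)$ is the coalgebra $E_\emptyset=\Exp_\G/{\equiv}$,
and $q$ and $d$ refer to the calculus without parameters.

\begin{theorem}[Kleene's theorem, second half]\label{thm:k2}
For each $\E\in\Exp_\G$, the class $[\E]$ lies in a finite subcoalgebra $V$ of
$E$, and $\E$ is bisimilar to this state of $V$.
\end{theorem}

\begin{proof}
Working down from the root, attach a closed expression $\E_p$ to each position
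$p$ in the syntax tree of $\E$. It is the subexpression at $p$, with each free
variable replaced by $\E_{p'}$, where $p'$ is the position of the binder of
that variable. Let $C$ be the finite set of all $\E_p$; it contains $\E$. A
variable position repeats the expression of its binder. At an operator
position, the children carry the arguments of $\E_p$. At a $\mu$-position, the
child carries the unfolding of $\E_p$. So $C$ is closed under taking arguments
and unfoldings.

Let $V\subseteq E$ consist of all finite sums, the empty one included, of
classes $[\eta]$ with $\eta\in C\cap\Exp_\G$. It is finite because $E$ is a
semilattice. By Lemma~\ref{lem:ops}(i), the subsets $\F(V)\subseteq\F(E)$ are
closed under the operators. Hence $d_\F(\eta)\in\F(V)$ for every
$\eta\in C$ of type $\F$, by induction on rank: the case $\F=\Id$ holds by the
choice of $V$, and the other cases by the closure properties of $C$. Since
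$\partial$ preserves finite sums, $\partial(V)\subseteq\G(V)$. The last claim
follows from (B1) and (B2).
\end{proof}

\subsection{Completeness}

It remains to observe that parameters can be instantiated along any
homomorphism into $E$.

\begin{lemma}\label{lem:inst}
Let $h\colon(S,g)\to(E,\partial)$ be a homomorphism. If $s\equiv_S\eta$ with
$s\in S$ and $\eta\in\Exp_\G$, then $h(s)=[\eta]$.
\end{lemma}

\begin{proof}
Choose $\sigma\colon S\to\Exp_\G$ with $q\circ\sigma=h$, and apply $\sigma$ to
every line of a derivation of $s\equiv_S\eta$. Since the $\sigma(t)$ are
closed, each instance of an axiom or rule other than \ax{State} becomes an
instance of the same axiom or rule. An instance of \ax{State} becomes
$\sigma(t)\equiv\name{g(t)}\,\sigma$. This is derivable by
Lemma~\ref{lem:kernel}, because \eqref{eq:name} gives
\[
d_\G(\sigma(t))=\partial(h(t))=\G(h)(g(t))=d_\G(\name{g(t)}\,\sigma).
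\]
Therefore $\sigma(s)\equiv\eta\sigma=\eta$.
\end{proof}

\begin{theorem}[Completeness]\label{thm:complete}
For $\E_1,\E_2\in\Exp_\G$, if $\E_1\sim\E_2$ then $\E_1\equiv\E_2$.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:k2} gives finite subcoalgebras $V_i\subseteq E$ with
$\E_i\sim[\E_i]\in V_i$. By (B2), some bisimulation
$R\subseteq V_1\times V_2$ contains $s=([\E_1],[\E_2])$. So $R$ is a finite
coalgebra, and its projections are homomorphisms $\pi_1,\pi_2\colon R\to E$.
By Lemma~\ref{lem:elim}, $s\equiv_R\eta$ for some $\eta\in\Exp_\G$. By
Lemma~\ref{lem:inst},
\[
[\E_1]=\pi_1(s)=[\eta]=\pi_2(s)=[\E_2].\qedhere
\]
\end{proof}

Theorems~\ref{thm:sound}, \ref{thm:k1}, \ref{thm:k2} and \ref{thm:complete},
with Remark~\ref{rem:id}, establish (1)--(3) for every non-deterministic
functor. The finality property from which \cite{SBR} derives completeness now
comes afterwards.

\begin{corollary}
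The coalgebra $(E,\partial)$ is final among locally finite $\G$-coalgebras.
\end{corollary}

\begin{proof}
It is locally finite by Theorem~\ref{thm:k2}. If $S$ is locally finite, then by
Theorems~\ref{thm:k1} and~\ref{thm:complete} each $s\in S$ is bisimilar to
exactly one $h(s)\in E$. The graph of $h$ is a bisimulation by (B2), so $h$ is
a homomorphism. It is the only one by (B1).
\end{proof}

\begin{example}
Take $\G=2\times\Id$, where $2=\{0,1\}$ has bottom element $0$. Abbreviate
$\lp b\oplus\rp\E$ to $b\cdot\E$, associating to the right. Put
\[
\alpha=\mu x.\,1\cdot0\cdot x,\qquad
\beta=\mu x.\,0\cdot1\cdot x,\qquad
\omega=\mu x.\,1\cdot x .
\]
To prove $\alpha\oplus\beta\equiv\omega$, let $S=\{s,t\}$ with $g(s)=(1,t)$
and $g(t)=(1,s)$. The new axioms are $s\equiv_S1\cdot t$ and
$t\equiv_S1\cdot s$. Eliminating first $t$ and then $s$ gives
\[
t\equiv_S\mu x.\,1\cdot s,\qquad
s\equiv_S\eta=\mu z.\,1\cdot(\mu x.\,1\cdot z).
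\]
One homomorphism $S\to E$ sends both states to $[\omega]$. Another sends $s$
to $[\alpha\oplus\beta]$ and $t$ to $[(0\cdot\alpha)\oplus(1\cdot\beta)]$.
Instantiating the same derivation along each of them proves
$\omega\equiv\eta$ and $\alpha\oplus\beta\equiv\eta$.
\end{example}

\section{Discussion}\label{sec:disc}

We have derived both the expressiveness of the language and the completeness
of its axioms from Lemma~\ref{lem:elim}. The finiteness of the semilattices
$\B$ was never used, so the results also hold without it.

The proof in~\cite{SBR}, itself a simplification of~\cite{BRS}, builds the
expression of a state from a doubly indexed family of replacements that
capture variables. It then makes three calculations with this family: the
expression is bisimilar to the state, it provably satisfies the equation of
the state, and every other solution agrees with it. It also uses a second
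quotient of the expressions, the image of $E$ in the final coalgebra, and two
finality lemmas. None of these is needed here. The route through finality is
developed in general form by Bonsangue, Milius and Silva~\cite{BMS}, and
Schmid, Rot and Silva~\cite{SRS} compare it with the route through
bisimulation quotients.

The simplest earlier treatment of the central step that we know is Milner's
unique solution theorem~\cite{Milner}. Schmid, R\'o\.zowski, Silva and
Rot~\cite{SRSR} prove it in a coalgebraic setting, for a different family of
functors. That proof has four parts: it reduces $n$ equations between open
terms to $n-1$, substitutes back, checks that the result is a solution, and
compares it with an arbitrary solution. Lemma~\ref{lem:elim} keeps only the
first part. Existence needs no separate argument, because the parameters
satisfy their own equations by \ax{State}. Uniqueness needs no second pass
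through the equations, because a derivation remains valid when its parameters
are instantiated. The cost is one extra clause in each of the three
definitions, and the corresponding one-line cases in Section~\ref{sec:ax}.

The individual ingredients have earlier sources. Removing one unknown by a
single fixed point is the elimination step of Beki\'c~\cite{Bekic} and Milner.
Its formulation with a minimal generating set imitates a familiar proof of
Nakayama's lemma~\cite[Proposition 2.6]{AM}. Treating a bisimulation as a
system with two solutions goes back to Salomaa and Milner, and the
identification of solutions with homomorphisms into $E$ is explicit
in~\cite{SRS}. Lemma~\ref{lem:kernel} and Theorem~\ref{thm:k2} reprove facts
from~\cite{SBR} by standard means: head normal forms, the Fischer--Ladner
closure of a fixed point expression~\cite{Kozen}, and Brzozowski's finiteness
argument~\cite{Brz}. Constants with defining equations are familiar from
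CCS~\cite{CCS}, and Van Koevering, Silva, Zhang and Kapp\'e~\cite{CFGKAT} have
recently shortened a completeness proof by moving systems of equations into
the environments of their calculus. What we have not seen elsewhere is the use
of such constants as a temporary extension whose elimination proves both
Kleene's theorem and the completeness of the original calculus.

Expression languages for wider classes of functors are studied by
Myers~\cite{Myers} and by Dorsch, Milius, Schr\"oder and
Wi{\ss}mann~\cite{DMSW}; we know the former work only through the account in
the latter. Lemma~\ref{lem:elim} uses nothing about $\G$ except that
transitions can be written as guarded expressions, so it may shorten proofs
for those languages too. We have not pursued this.

\end{document}
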